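\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.3cm]{geometry}
\allowdisplaybreaks
\newcommand{\e}{\epsilon}
\newcommand{\cA}{{\cal A}}
\newcommand{\cB}{{\cal B}}
\newcommand{\cP}{{\cal P}}
\newcommand{\cS}{{\cal S}}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
{\large\bf Decoupling of the Higgs triplet effects at two loops}\\[8mm]
{\bf Abstract}
\end{center}

\noindent
We compute at two loops the contribution of a heavy real Higgs triplet to the
Wilson coefficient $C_{HD}$, which controls its effect on the $\rho$ parameter.
We neglect the electroweak gauge couplings and keep the full dependence on the
scalar couplings and on the top Yukawa coupling. The trilinear coupling may grow
with the triplet mass, and all mixed heavy-light diagrams are included. The
result is given in closed form and extends the known one-loop matching by one
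order. It vanishes as the inverse square of the triplet mass. Its poles agree
with the renormalization group equations of the full and effective theories. In
the Appendix we show that the one-loop tadpole term which has been interpreted
as a violation of decoupling is the shift of the doublet vacuum expectation
value in the tree level formula.

\section{Introduction}

A real $SU(2)$ triplet is the smallest scalar multiplet which, added to the
Standard Model (SM), changes the $\rho$ parameter at the tree level. It does so
through a trilinear coupling $\mu$ to the Higgs doublet. In Grand Unified
Theories $\mu$ is naturally as large as the triplet mass $m_\phi$, so the
behaviour of radiative corrections for $\mu\propto m_\phi\to\infty$ is of
particular interest.

Chankowski, Pokorski and Wagner \cite{CPW} computed the low energy parameter
$\rho_{\rm low}$ in this model at one loop. In their scheme the one-particle
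irreducible contributions of the triplet vanish in the above limit, while a
tadpole contribution does not. The tadpoles were discussed further in
\cite{CCS,CDJ}. Khandker, Li and Skiba \cite{KLS} then matched the model onto the
SM effective field theory (SMEFT) in the unbroken phase. They found decoupling at
one loop and argued by power counting that it persists in higher orders, but
left the origin of the disagreement open. The one-loop matching has since become
a standard test of methods for treating loops which contain both heavy and light
fields \cite{ONELOOP}. Recent studies of the model include tree level matching at
dimension eight \cite{EMZ} and one-loop corrections to Higgs observables
\cite{AIKO}.

Less is known at two loops. The general effective action of \cite{ADD} contains
only the loops made of heavy fields. The two-loop oblique parameters have been
obtained for a $Z_2$ symmetric singlet \cite{HMS}, which has no trilinear coupling
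and no tree level effects. Two-loop running in the SMEFT is available
\cite{JMNP,BGT}, but it does not determine the constants which enter at the
scale $m_\phi$. To our knowledge these have not been computed for the real
triplet.

In this paper we compute them for the custodial symmetry breaking coefficient
$C_{HD}$ in the gaugeless limit. The result, eqs.~(\ref{eq:result}) and
(\ref{eq:Delta2}), contains all terms of second order in the three quartic
couplings, in $\mu^2/m_\phi^2$ and in the square of the top Yukawa coupling. Like
\cite{KLS}, we extract $C_{HD}$ from a four-doublet amplitude in the unbroken
phase. We treat the triplet exchange as a nonlocal vertex and use forward
kinematics. The diagrams then fall into a few classes, which can be evaluated by
hand in $d$ dimensions.

Section 2 introduces the model. In Section 3 we define the scheme and recover the
one-loop result. The two-loop diagrams are computed in Sections 4 and 5 and
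renormalized in Section 6. Section 7 discusses the result and its limits.
Appendix A collects the integrals and renormalization group equations, and
Appendix B explains the relation to \cite{CPW}.

\section{The model}

In the notation of \cite{CPW}, with $\Phi=\frac12\tau^a\phi^a$, the potential is
\begin{equation}
V=m_H^2H^\dagger H+\frac{\lambda_H}{4}(H^\dagger H)^2+m_\phi^2\,{\rm tr}\,\Phi^2
+\frac{\lambda_\phi}{4}({\rm tr}\,\Phi^2)^2+\kappa H^\dagger H\,{\rm tr}\,\Phi^2
+\mu H^\dagger\Phi H .
\end{equation}
Of the remaining interactions we keep the top Yukawa coupling $y$. Gluons first
enter the matching of $C_{HD}$ at three loops. We use the dimensionless couplings
$\kappa$ and
\begin{equation}
\xi=\frac{\mu^2}{4m_\phi^2},\qquad \lambda=\frac{\lambda_H}{2}-\xi,\qquad
\ell=\frac{\lambda_\phi}{2},\qquad Y=N_cy^2 .
\label{eq:couplings}
\end{equation}
At leading order the light Higgs boson has the squared mass $\lambda v^2$, where
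$v^2=1/(\sqrt2G_F)$.

We use Euclidean momenta and set $m_\phi=1$. For a momentum $k$ we write
\begin{equation}
x=k^2,\qquad G=\frac1x,\qquad D=\frac1{1+x},\qquad E=xD=1-D ,
\end{equation}
and a prime on such functions means $d/dx$. Let $N=H^\dagger H$ and
$J^a=H^\dagger\tau^aH$, so that $J^aJ^a=N^2$. Tree level exchange of triplets
gives the nonlocal interactions
\begin{gather}
{\cal L}_4=\frac\lambda2N^2+\frac\xi2J^aEJ^a,\qquad
{\cal L}_6=\frac{\kappa\xi}{2}N(DJ)^2,\nonumber\\
{\cal L}_8=-\frac{\kappa^2\xi}{2}(N\,DJ^a)D(N\,DJ^a)
+\frac{\ell\xi^2}{8}\big[(DJ)^2\big]^2 .
\end{gather}
Closed triplet loops are added in Section 5. The vertex $H_iH_j\to H_kH_l$
following from ${\cal L}_4$ is
$\delta_{ik}\delta_{jl}\,a(t,u)+\delta_{il}\delta_{jk}\,a(u,t)$, where $t$ and $u$
are the momenta transferred from $i$ to $k$ and from $i$ to $l$, and
\begin{equation}
a(t,u)=\lambda+\xi\,[2E(u)-E(t)] .
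\end{equation}
For a particle-antiparticle pair of total momentum $K$ which exchanges the momentum
$r$, its isosinglet and isotriplet projections are
\begin{equation}
U^S=3[\lambda+\xi E(r)],\qquad U^T=\lambda+\xi[2E(K)-E(r)] .
\end{equation}

\section{Renormalization scheme}

Below $m_\phi$ the model is described by the SMEFT, for which we use the Warsaw
basis \cite{WARSAW}. The operator $C_{HD}|H^\dagger D_\mu H|^2$ gives
\begin{equation}
\rho_{\rm low}-\rho_{\rm low}^{\rm SM}=-\frac{v^2}{2}C_{HD}
+\text{SMEFT loops}+{\cal O}(v^4/m_\phi^4).
\label{eq:rho}
\end{equation}
The SMEFT loops contain only light fields and one dimension six vertex. We use the
large mass expansion in its standard form \cite{LME}. The bare coefficients of the
effective theory are given by the full theory diagrams which are one-particle
irreducible in the light fields, with integrands expanded in the external momenta
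and light masses. Scaleless integrals vanish.

All couplings and $m_\phi$ are renormalized in the $\overline{\rm MS}$ scheme. We
eliminate $m_H^2$ in favour of $G_F$. The doublet mass term of the effective theory
is then of order $v^2$ and can be set to zero in $C_{HD}$. Hence every doublet self
energy inside a diagram is subtracted at zero momentum.

Let $\Gamma$ be the vertex function for $H_1(p)H_2(p')\to H_1(p)H_2(p')$, with
$p^2=p'^2=0$ and $q=p-p'$. Let $Z=1+z_1+z_2$ be the coefficient of the doublet
kinetic term. The operator $N\Box N$ does not contribute to this amplitude, so
\begin{equation}
Z^{-2}\Gamma=\lambda_E^{\rm bare}-C_{HD}^{\rm bare}q^2+\dots,
\end{equation}
where the subscript $E$ marks the couplings of the effective theory. We denote by
$\langle\dots\rangle$ the coefficient of $q^2=-2p\cdot p'$ and define the one- and
two-loop corrections by
\begin{equation}
-C_{HD}^{\rm bare}=Z^{-2}\langle\Gamma\rangle=2\xi\,(1+R_1+R_2).
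\end{equation}
Until Section 6 all parameters are bare. A diagram whose isospin factor is a
multiple of the unit matrix on each open doublet line becomes $O(4)$ symmetric when
summed over the directions of the lines, and so does not contribute to
$\langle\Gamma\rangle$.

We work in $d=4-2\e$ dimensions and abbreviate $\delta=2/d$, $\sigma=2\e-1$. The
symbol $\int$ denotes integration over all loop momenta, normalized so that
$\int D^2=1/\e$. The factor $1/16\pi^2$ for each loop is left implicit. Angular
averaging and integration by parts give
\begin{gather}
\langle(2k\cdot p)(2l\cdot p')\rangle=-\delta\,k\cdot l,\qquad
\langle F(k+q)\rangle=\Delta F\equiv F'+\delta xF'',\nonumber\\
\int F_1F_2'=-\int F_2\,[(1-\e)GF_1+F_1'] .
\label{eq:rules}
\end{gather}
In two-loop integrals $k_1=k$, $k_1+k_2+k_3=0$, and $G_i=G(k_i)$, etc. We write
$[f,g,h]=\int f(k_1)g(k_2)h(k_3)$ and $A=\int D$. We also need the following
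functions of $x$, in which only $k_2$ is integrated over:
\begin{gather}
b_0=\int G_2G_3,\qquad b_1=\int D_2G_3,\qquad b_2=\int D_2D_3,\qquad
\Theta=b_1-b_2,\nonumber\\
k^\mu v_F=\int k_2^\mu\,G_2D_2^2\,F(k_3)\quad(F=G,D),\qquad
w=\int k_2\cdot k_3\,G_2D_2^2\,G_3D_3^2 .
\end{gather}
In particular $b_1(0)=-A$.

At one loop, for a general doublet propagator ${\cal G}$, the bubbles built from
${\cal L}_4$ give
\begin{align}
\Gamma_1=-\int\Big\{&a(k,k+q)^2\,{\cal G}(k+p){\cal G}(k-p')
+a(k,q)^2\,{\cal G}(k+p){\cal G}(k+p')\nonumber\\
&+\tfrac12{\cal G}^2\,(U^SU^S-U^TU^T)\Big\},
\label{eq:bubbles}
\end{align}
where in the last term $K=0$ and $r=k-p$, $k-p'$ for the two vertices. By
(\ref{eq:rules}),
\begin{equation}
\langle\Gamma_1\rangle=-4\xi\int\big[\delta\lambda\,xE\,{\cal G}'^2
+(\lambda-\xi E){\cal G}^2\big].
\end{equation}
For ${\cal G}=G$ this equals $-4\xi A(\delta\lambda+\xi)$. A correction $\tilde G$
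to the propagator changes it by
\begin{equation}
\cP_\lambda[\tilde G]=-8\xi\int\tilde G\,
\big\{\delta\lambda[(1-\e)GD-D^2]+\lambda G-\xi D\big\}.
\end{equation}
The doublet self energy $-3\xi b_1$ gives $z_1=-3\e\delta\xi A$. Corrections to the
exchange of a single triplet have the form $-2\xi(1+f)^2/(1+q^2+\Pi)$. To first
order in $f(q^2)$ and $\Pi(q^2)$ they contribute
\begin{equation}
R\supset2f(0)-2f'(0)-2\Pi(0)+\Pi'(0).
\label{eq:fPi}
\end{equation}
Those not already in (\ref{eq:bubbles}) are $f=2\kappa A$ and $\Pi=\frac52\ell A$.
Altogether
\begin{equation}
R_1=r_\lambda\lambda+r_\xi\xi+r_\kappa\kappa+r_\ell\ell,\qquad
(r_\lambda,r_\xi,r_\kappa,r_\ell)=A\,(-2\delta,\;6\e\delta-2,\;4,\;-5).
\label{eq:R1}
\end{equation}
The finite part, $\frac32\lambda-\xi-4\kappa+5\ell$, agrees with eq.~(A19) of
\cite{KLS}, where the last term is absorbed in the triplet mass.

\section{Two-loop corrections due to the trilinear coupling}

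We first take $\kappa=\ell=y=0$. Only ${\cal L}_4$ contributes, and the topologies
are those of a quartic theory: the wineglass, the chain of two bubbles, and the
self energy corrections.

\medskip\noindent{\it Wineglass diagrams.}
These consist of an inner bubble with momenta $k_2$, $k_3$, joined by two lines to
an outer vertex which carries two external legs. If both these legs are incoming,
we route the momenta so that the joining lines are $G(k+p)G(k-p')$. The inner
bubble then has the expansion
$\Lambda=\Lambda_0-2(k\cdot q)\Lambda_1+\delta q^2\Lambda_2$, with the last term
averaged over angles. We identify it with the triple
$(\Lambda_0,\Lambda_1,\Lambda_2)$. For any $F(x)$ and constant $c$, the rules
(\ref{eq:rules}) give
\begin{gather}
\int\big\langle G(k+p)G(k-p')\,[F+cE(k+q)]\,\Lambda\big\rangle
=\int\big\{(F+cE)\cA[\Lambda]-c\,\cB[\Lambda]\big\},\label{eq:outer}\\
\cA[\Lambda]=\delta G^2(G\Lambda_0+2\Lambda_1+\Lambda_2),\qquad
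\cB[\Lambda]=\delta GD^2(\Lambda_0'+2\Lambda_1).\nonumber
\end{gather}
The $u$-channel follows from $p'\to-p'$, which reverses the sign of
(\ref{eq:outer}). In the $t$-channel $\Lambda=\Lambda_0-4(k\cdot p')\Lambda_1$ and
$\int\langle G(k+p')^2E(k+p'\pm p)\Lambda\rangle=\pm\int\cB[\Lambda]$.

An inner bubble contains no factor $E$ depending on its loop momentum ($e_0$), one
such factor, averaged over the two vertices ($e_1$), two on different lines
($e_2$), or two on the same line ($e_3$). Since $EG=D$,
\begin{equation}
e_0=(b_0,0,0),\qquad e_1=(b_1,\tfrac12v_G,0),\qquad e_2=(b_2,v_D,w).
\end{equation}
The value of $e_3$ will not be needed. With $\bar\lambda=\lambda+2\xi E(k)$, the
particle-antiparticle bubbles in the two isospin channels are, apart from an
overall minus sign,
\begin{equation}
S_j=9(\lambda^2e_0+2\lambda\xi e_1+\xi^2e_j),\qquad
T_j=\bar\lambda^2e_0-2\bar\lambda\xi e_1+\xi^2e_j\qquad(j=2,3).
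\end{equation}
There are three kinds of outer vertex, and each occurs twice.
\begin{itemize}
\item In the $s$-channel, $a(k,k+q)$ multiplies $\frac12(S_2-T_2)$ and $a(k+q,k)$
multiplies $T_2$.
\item In the $u$-channel, $a(k,q)$ multiplies $\frac12(S_3-T_3)$ and $a(k+p+p',q)$
multiplies the particle-particle bubble with vertices $a(k_2,k_3)a(k_3,k_2)$. The
latter is $P_u=\lambda^2e_0+2\lambda\xi e_1+\xi^2(5e_2-4e_3)$.
\item In the $t$-channel, the $p$ dependent part of the outer vertex is $\xi E$ for
an internal $H_1$ and $2\xi E$ for an internal $H_2$. With these weights $T_3$ and
$\frac12(S_3+T_3)$ add up to $S_3+2T_3$. The particle-particle bubbles, with
vertices $a(k_2,k_3)^2$ and $\frac12[a(k_2,k_3)+a(k_3,k_2)]^2$, add up to
$P_t=5\lambda^2e_0+10\lambda\xi e_1+\xi^2(7e_3-2e_2)$.
\end{itemize}
Their contributions to $\langle\Gamma\rangle$ are therefore
\begin{align}
W_s&=\int\big\{(\lambda+\xi E)\cA[S_2+T_2]-2\xi\cB[S_2-2T_2]\big\},\nonumber\\
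W_u&=\int\big\{-(\lambda-\xi E)\cA[S_3-T_3+2P_u]-2\xi\cB[P_u]
+2\xi G^2(S_3-T_3+2P_u)_0\big\},\\
W_t&=2\xi\int\cB[P_t-S_3-2T_3].\nonumber
\end{align}
In the sum $e_3$ cancels. With $X=S_2/9$ and $\bar X=(\lambda+\xi E)(Ee_0-e_1)$,
\begin{equation}
W=\xi\int\big\{20E\cA[X]-28\cB[X]+20G^2X_0+8\lambda\cA[\bar X]
-8\xi G^2\bar X_0\big\}.
\end{equation}

\noindent{\it Chains.}
The products of vertices are $a(k,k+q)\,a(k-l,k+l+q)\,a(l,l+q)$ in the $s$-channel,
$U^TU^TU^T$ in the $u$-channel and $\frac12(U^SU^SU^S-U^TU^TU^T)$ in the $t$-channel.
We send half of the channel momentum through each line. With
$h_\pm=(\lambda\pm\xi E)G^2$ and
$\Psi_\pm(k)=\int_lh_\pm(l)[\lambda\pm\xi E(k-l)]$ the sum is
\begin{equation}
C=\int\Big\{\frac\xi2G^2\Delta E\,(\Psi_++\Psi_-)+(1-\delta)G(h_+\Psi_+-h_-\Psi_-)
+2\xi\frac{\partial(h_-\Psi_-)}{\partial\lambda}\Big\}-27\delta\xi^3\Omega_0,
\end{equation}
where $\Omega_0=\int k_1\cdot k_2\,G_1^2D_1^2\,G_2^2D_2^2\,D_3$. The first three
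terms come from expanding an end vertex, a pair of propagators, and the factor
$E(q)$ in $U^T$. The last comes from expanding both end vertices to first order.
The three channels contribute $-\frac{27}2$, $\frac12$ and $-14$ to its coefficient.
Dropping scaleless terms,
\begin{align}
C={}&-2(1-\delta)\lambda^2\xi\,[G^3,G^2,D]+4\lambda\xi^2\,[G^2,G^2,D]\nonumber\\
&+\xi^3\Big\{2A^2-4\int G^2\Theta-\int G^2[\Delta E+2(1-\delta)D](A+\Theta)
-27\delta\,\Omega_0\Big\}.
\end{align}

\noindent{\it Self energies.}
The subtracted one-loop self energy gives $\tilde G_\xi=3\xi G^2(b_1+A)$. The
two-loop self energy consists of $\int\tilde G_\xi U^S$ and of the sunset diagram,
whose vertex factor is $-3\{\lambda^2+2\lambda\xi E(t)+\xi^2[2E(t)^2-E(t)E(u)]\}$.
Hence
\begin{gather}
z_2=3\xi\int\tilde G_\xi\,\Delta E-6\xi\int(\lambda+\xi E)E\,b_0\,\Delta G
+3\xi^2\Omega_z,\\
\Omega_z=\int G_1\big[G_2\,\Delta E_2\,D_3+\e\delta\,D_2G_3D_3
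+2\delta\,k_2\cdot k_3\,G_2D_2^2G_3D_3\big].\nonumber
\end{gather}
The complete contribution of this section is
\begin{equation}
2\xi R_2=W+C+\cP_\lambda[\tilde G_\xi]-2z_1\langle\Gamma_1\rangle
+2\xi(3z_1^2-2z_2).
\end{equation}

\section{Quartic couplings of the triplet and the top quark}

We now list the remaining contributions to $2\xi R_2$. Those given as $f$ or $\Pi$
enter $R_2$ through (\ref{eq:fPi}), and those given as $z_2$ enter it as $-2z_2$.
Two of them involve an additional isosinglet exchange $\Lambda$ in one vertex of
(\ref{eq:bubbles}). By (\ref{eq:outer}) and its crossed versions such an exchange
gives
\begin{equation}
\cS[\Lambda]=\xi\int\big\{-4E\cA[\Lambda]+8\cB[\Lambda]-4G^2\Lambda_0\big\}.
\end{equation}

\noindent{\it Terms linear in $\kappa$.}
The vertex ${\cal L}_6$ is either contracted once with itself or joined to
${\cal L}_4$ by three lines. A contraction of $N$ with $J$ multiplies the triplet
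exchange part of $a$, which is $a$ with $\lambda\to-\xi$, by $-\kappa\sum_ib_1(k_i)$.
The sum runs over the four legs, and we split $b_1=-A+(b_1+A)$. A contraction of $J$
with $J$ gives an isosinglet exchange with the form factor
$3\kappa\xi\int_lG(l)D(l-k_{\rm in})D(l-k_{\rm out})$ on either line. Inserted in
(\ref{eq:bubbles}), these contractions give
\begin{equation}
-16\kappa\xi A^2[\delta\lambda+(2-\delta)\xi]
-2\kappa\,\cP_{(\lambda-\xi)/2}[G(b_1+A)]
+3\kappa\xi\,\cS[(2\Theta,\,v_D-\Theta',\,0)] .
\end{equation}
If instead the contracted line is $\tilde G_\xi$, we get
\begin{equation}
f=-2\kappa\int\tilde G_\xi D,\qquad \Pi=2\kappa\int\tilde G_\xi .
\label{eq:kappaG}
\end{equation}

Suppose next that three lines join the two vertices. Diagrams in which both legs of
$N$ are external are $O(4)$ symmetric. If both legs of one $J$ are external, the
isospin sum gives $3[\lambda+\xi E(u)]$ when $N$ absorbs two of the lines, and
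$a(u,t)$ when the other $J$ does. Thus
\begin{equation}
f=2\kappa\int\big\{GD[(4\lambda+2\xi E)b_0+2\xi b_1]
+3q^2x\,\cB[\lambda e_0+\xi e_1]\big\}.
\end{equation}
If each of the three bilinears absorbs one line, the three positions of $N$ give
\begin{align}
\Gamma=-4\kappa\xi\int G_1G(k_2+p)G_3\big\{&(2\tilde a-a)D_2D(k_3-p')
-aD_2D(k_1+p')\nonumber\\
&+(3a+2\tilde a)D(k_3-p')D(k_1+p')\big\},
\end{align}
where $a=a(k_2,k_3-p)$ and $\tilde a=a(k_3-p,k_2)$. The factor 4 counts the external
legs on which ${\cal L}_4$ can sit. Expanding,
\begin{gather}
\langle\Gamma\rangle=-8\delta\kappa\xi\Big\{\int(\lambda+2\xi E)GD\,v_G
+2\xi\Omega_1\Big\},\\
\Omega_1=\int G_1G_2G_3\,(k_2G_2E_3+k_3D_3^2)\cdot
\big[k_3D_3^2(D_1-D_2)+k_1D_1^2(\tfrac12D_2-D_3)\big].\nonumber
\end{gather}
Finally there is the product of one-loop terms $-16z_1\kappa\xi A$, and the self
energy $3\kappa\xi[b_1(p)^2+2\int b_1G\,D(k-p)]$, which gives
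$z_2=-6\kappa\xi[\e\delta A^2+\int b_1G\,\Delta E]$.

\medskip\noindent{\it Terms quadratic in $\kappa$.}
The closed triplet loop $-\frac34\kappa^2Nb_2N$ contributes
$-\frac32\kappa^2\cS[(b_2,0,0)]$ and $z_2=-\frac32\kappa^2\int b_2\Delta G$. The other
terms are double contractions of the chain $J_1N_1N_2J_2$ in ${\cal L}_8$. Closing
$N_1N_2$ into a loop gives a triplet self energy. Placing $N_1$, $N_2$ and one $J$ on
a single open line, in all six orders, gives a vertex correction. They are
\begin{equation}
\Pi=-2\kappa^2\int b_0\,D(k+q),\qquad
f=2\kappa^2\Big[A^2+\int GD\,(2b_1+\delta q^2b_1')\Big].
\end{equation}
There are three ways to place two bilinears on each open line. The pairing
$(J_1J_2)(N_1N_2)$ is $O(4)$ symmetric, and $(J_1N_1)(N_2J_2)$ gives
$8\kappa^2\xi A^2$. The pairing $(J_1N_2)(N_1J_2)$ gives
\[
\Gamma=-8\kappa^2\xi\int D_1G(k_1+r)\,D_2G(k_2-r')\,D(k_3-q),
\]
where $r$ and $r'$ enter at $J_1$ and $J_2$. Averaging over the directions of the
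lines sets $\langle r\cdot r'\rangle=-\frac14$ and
$\langle r\cdot q\rangle=-\langle r'\cdot q\rangle=\frac12$. Hence
$\langle\Gamma\rangle=-8\kappa^2\xi\Omega_2$ with
\begin{equation}
\Omega_2=[GD,GD,\Delta D]+\frac\delta2\int k_1\cdot k_2\,G_1^2D_1\,G_2^2D_2\,D_3
-2\delta\int GD\,\Theta' .
\end{equation}
The remaining contractions are scaleless, traceless or $O(4)$ symmetric.

\medskip\noindent{\it The triplet self coupling.}
Tadpole insertions replace the squared triplet mass by $1+\eta+(1-\e)\eta^2$, where
$\eta=\frac52\ell A$. Making this replacement in the tree level term and in
(\ref{eq:R1}), at fixed $\mu$ and $\lambda_H$, gives
\begin{equation}
R_2\supset(1+2\e)\eta^2+\eta\big\{[\xi-(2+\e)\lambda]r_\lambda-(3+\e)\xi r_\xi
-(2+\e)\kappa r_\kappa\big\}.
\end{equation}
The triplet self energy also contains the tadpole with a doublet bubble inserted,
and the sunset. The vertex is corrected by the $N$--$J$ contraction of the closed
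loop $-\frac54\kappa\ell\xi\,Nb_2(DJ)^2$, and by the second term of ${\cal L}_8$ with
three currents on one line. These give
\begin{align}
\Pi&=5\ell\xi\int D^2b_0-\tfrac52\ell^2\int b_2\,D(k+q),\nonumber\\
f&=5\kappa\ell\int(GDb_2+\delta q^2D^2b_2')
-5\ell\xi\Big([GD,GD,D]+\delta q^2\int Dw\Big).
\end{align}
With two currents on each line the diagram is $O(4)$ symmetric, because the triplet
quartic vertex is symmetric in its indices.

\medskip\noindent{\it Top quark loops.}
The self energy $Yxb_0$ gives $\tilde G_Y=-YGb_0$. It contributes
$\cP_\lambda[\tilde G_Y]$, $z_2=3\xi\int\tilde G_Y\Delta E$, and (\ref{eq:kappaG})
with $\tilde G_\xi\to\tilde G_Y$.

The top box adds $Yy^2\int_l{\rm tr}[P_L\,s(l_1)s(l_2)s(l_3)s(l_4)]$ to $a$, where
$s(l)=\gamma\cdot l/l^2$. The $\gamma_5$ term drops out because the box has only three
independent external momenta. In the $s$-channel the soft legs are at opposite
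corners, $l_i=(l,\,l+p,\,l-k,\,l-k+p')$. In the other channels they are adjacent,
$l_i=(l-p,\,l,\,l-p',\,l+k)$, with equal soft momenta in the $t$-channel. Expanding
the traces gives
\begin{align}
\Lambda^{\rm opp}&=Yy^2b_0\,\big(2,\;\e G,\;-\e\sigma(1-\e)G\big),\nonumber\\
\Lambda^{\rm adj}&=Yy^2(1-\e)b_0\,\big(2,\;\tfrac12\sigma G,\;
-\tfrac12\sigma(1-\e)G\big).
\end{align}
The box enters $U^S$ and $U^T$ with weights 3 and 1, so its contribution is
\begin{equation}
\xi\int\big\{-2E\cA[\Lambda^{\rm opp}+\Lambda^{\rm adj}]+4\cB[\Lambda^{\rm opp}]
+10\cB[\Lambda^{\rm adj}]\big\}.
\end{equation}

\section{The renormalized coefficient}

From now on the couplings are renormalized at the scale $Q=m_\phi(Q)$. We write
\begin{equation}
C_{HD}(m_\phi)=-\frac{\mu^2}{2m_\phi^4}
\left[1+\frac{\Delta_1}{16\pi^2}+\frac{\Delta_2}{(16\pi^2)^2}\right].
\label{eq:result}
\end{equation}
One-loop quantities multiply counterterms and are therefore needed to order $\e$.
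Eq.~(\ref{eq:R1}), the condition on the doublet mass, and $Y_E=Y/Z$ give
\begin{gather}
\Delta_1=\tfrac32\lambda-\xi-4\kappa+5\ell
+\e\,(\tfrac74\lambda-\tfrac52\xi-4\kappa+5\ell),\nonumber\\
m_H^2=(3\xi+\tfrac32\kappa)(1+\e),\qquad
Y_E-Y=-(\tfrac32+\tfrac94\e)\,\xi Y .
\end{gather}
At zero momenta the one-loop part of $Z^{-2}\Gamma$ is
$A[(10+6\e\delta)\lambda\xi-(4+6\e)\kappa\xi+\frac52\ell\xi]
-(6\xi^2+\frac32\kappa^2)/\e$, so that
\begin{equation}
\lambda_E-\lambda=-(13+\tfrac{29}2\e)\lambda\xi+(1+\e)(10\kappa-\tfrac52\ell)\xi .
\end{equation}

In the gaugeless SMEFT the relevant one-loop equations are \cite{JMT}
\begin{equation}
\frac{dC_{HD}}{d\ln Q^2}=(3\lambda_E+2Y_E)C_{HD}-4Y_EC_t,\qquad
\frac{dC_t}{d\ln Q^2}=\frac34y_E^2(C_{H\Box}+C_{HD}),
\label{eq:smeft}
\end{equation}
where $C_t=C_{Hq}^{(1)}-C_{Hu}$ for the third generation. At the tree level $C_t=0$
and $C_{H\Box}=\xi/2$. At one loop $C_t$ arises from $U^S$ joined to the quark line by
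two doublets, which is proportional to $\delta\int G^2D^2=\delta(1+\e)A$. Normalizing
its pole to (\ref{eq:smeft}) gives $C_t=-\frac98y^2\xi(\frac52+\frac{13}4\e)$.

We then have $\Delta_2=R_2+R_{\rm UV}-R_{\rm IR}$, where the counterterms of the full
and effective theories are
\begin{align}
R_{\rm UV}={}&\frac{{\cal D}\gamma_1}{2\e^2}+\frac{\gamma_2}{4\e}
+\frac{({\cal D}-\e\gamma_\phi)R_1}{\e}
-(12\kappa\xi+6\kappa^2)\Big(\frac1{2\e^2}+\frac1\e+1\Big),\nonumber\\
R_{\rm IR}={}&\frac1{\e^2}\Big(\frac{27}2\lambda^2+9\lambda Y+3Y^2-\frac38Yy^2\Big)
+\frac{\gamma_E}{4\e}\nonumber\\
&+\frac1\e\Big[(3\lambda+2Y)\Delta_1+3(\lambda_E-\lambda)+2(Y_E-Y)
-\frac{2YC_t}{\xi}\Big].
\end{align}
The quantities $\gamma_1$, $\gamma_2$, $\gamma_\phi$ and ${\cal D}$ describe the
running in the full theory and are given in Appendix A. The last term of $R_{\rm UV}$
comes from the counterterm $2\kappa m_H^2/\e$ of $m_\phi^2$. The two-loop part of
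$d\ln C_{HD}/d\ln Q$ in the SMEFT, evaluated on the tree level coefficients, is
denoted by $\gamma_E$.

\begin{table}[t]
\centering
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{c|rrr|rrr|rrr}
&\multicolumn{3}{c|}{$R_2$}&\multicolumn{3}{c|}{$R_{\rm UV}$}
&\multicolumn{3}{c}{$R_{\rm IR}$}\\
&$\e^{-2}$&$\e^{-1}$&$\e^0$&$\e^{-2}$&$\e^{-1}$&$\e^0$&$\e^{-2}$&$\e^{-1}$&$\e^0$\\
\hline
$\lambda^2$&$-\frac52$&$-13$&$-46$&$16$&$\frac{17}2$&$14$&$\frac{27}2$&$-\frac92$&$\frac{21}4$\\
$\lambda\xi$&$-20$&$-41$&$-99$&$20$&$-1$&$1$&$0$&$-42$&$-51$\\
$\xi^2$&$-10$&$-\frac72$&$-\frac{75}2$&$10$&$\frac72$&$\frac{35}2$&$0$&$0$&$0$\\
$\lambda\kappa$&$2$&$12$&$40$&$-2$&$-24$&$-13$&$0$&$-12$&$-12$\\
$\xi\kappa$&$8$&$48$&$67$&$-8$&$-18$&$-35$&$0$&$30$&$30$\\
$\kappa^2$&$7$&$21$&$\frac{29}2$&$-7$&$-21$&$-\frac{139}8$&$0$&$0$&$0$\\
$\lambda\ell$&$5$&$15$&$\frac{55}2$&$-5$&$0$&$-\frac52$&$0$&$15$&$15$\\
$\xi\ell$&$\frac{15}2$&$\frac54$&$-\frac{175}8$&$-\frac{15}2$&$-\frac{35}4$&$\frac{45}8$&$0$&$-\frac{15}2$&$-\frac{15}2$\\
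$\kappa\ell$&$-15$&$-35$&$-40$&$15$&$35$&$40$&$0$&$0$&$0$\\
$\ell^2$&$-\frac54$&$\frac{25}8$&$-\frac{125}{16}$&$\frac54$&$-\frac{25}8$&$-10$&$0$&$0$&$0$\\
$\lambda Y$&$-1$&$-\frac92$&$-\frac{49}4$&$10$&$4$&$7$&$9$&$-\frac12$&$\frac72$\\
$\xi Y$&$-2$&$-3$&$-\frac12$&$2$&$-2$&$-10$&$0$&$-5$&$-\frac{19}2$\\
$\kappa Y$&$2$&$6$&$14$&$-2$&$-14$&$-12$&$0$&$-8$&$-8$\\
$Yy^2$&$\frac{17}8$&$\frac{147}{16}$&$\frac{691}{32}$&$-\frac52$&$-\frac{21}4$&$-\frac72$&$-\frac38$&$\frac{63}{16}$&$\frac{117}{16}$
\end{tabular}
\caption{Poles and rational finite parts. The irrational terms occur only in $R_2$ and
appear unchanged in (\ref{eq:Delta2}). The terms $Y^2$ and $\ell Y$ are absent from
$R_2$ and cancel between $R_{\rm UV}$ and $R_{\rm IR}$.}
\label{tab:poles}
\end{table}

Inserting the integrals of Appendix A gives Table~\ref{tab:poles}. All fourteen double
poles cancel. So do the eleven simple poles involving $\xi$, $\kappa$ or $\ell$, to
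which $\gamma_E$ cannot contribute. The other three require
\begin{equation}
\gamma_E=-36\lambda^2-14\lambda Y-\tfrac{27}4Yy^2 .
\end{equation}
The first term is the known two-loop anomalous dimension of the scalar sector
\cite{JMNP}, which reads $-144\lambda^2$ when the potential is written as
$\lambda N^2$. We have not compared the two Yukawa terms with an independent
calculation. Being pure poles, they do not enter the finite part. With
\[
\zeta=\frac{\pi^2}6,\qquad \chi=2\sqrt3\,{\rm Cl}_2(\pi/3)\simeq3.51586,
\]
where ${\rm Cl}_2$ is the Clausen function, our main result is
\begin{align}
\Delta_2={}&-\Big(\frac{149}4+5\zeta\Big)\lambda^2-(47+4\zeta)\lambda\xi
-\Big(20+26\zeta-\frac{91}9\chi\Big)\xi^2\nonumber\\
&+(39+14\zeta)\lambda\kappa+\Big(2+15\zeta+\frac{131}9\chi\Big)\xi\kappa
-\Big(\frac{23}8+\frac{25}2\zeta-\frac{49}9\chi\Big)\kappa^2\nonumber\\
&+10\lambda\ell-\Big(\frac{35}4-\frac52\zeta+\frac{215}{18}\chi\Big)\xi\ell
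-\frac{100}9\chi\,\kappa\ell-\Big(\frac{285}{16}-\frac{40}9\chi\Big)\ell^2\nonumber\\
&+Y\Big[-\Big(\frac{35}4+2\zeta\Big)\lambda-(1+4\zeta)\xi+(10+4\zeta)\kappa
+\Big(\frac{345}{32}+\frac{17}4\zeta\Big)y^2\Big].
\label{eq:Delta2}
\end{align}
The couplings are the $\overline{\rm MS}$ couplings (\ref{eq:couplings}) of the full
theory. Numerically,
\begin{align}
\Delta_2\simeq{}&-45.5\lambda^2-53.6\lambda\xi-27.2\xi^2+62.0\lambda\kappa
+77.8\xi\kappa-4.3\kappa^2+10\lambda\ell-46.6\xi\ell\nonumber\\
&-39.1\kappa\ell-2.2\ell^2+Y(-12.0\lambda-7.6\xi+16.6\kappa+17.8y^2).
\end{align}

\section{Discussion}

We have obtained the complete gaugeless two-loop matching of the real triplet model
onto $C_{HD}$. It confirms by explicit calculation the power counting of \cite{KLS}:
at fixed $G_F$ the effect of the triplet falls as $1/m_\phi^2$ even when
$\mu\propto m_\phi$. It also shows how well the expansion in $\mu^2/m_\phi^2$ behaves.
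For $\xi=\kappa=3$, with the other couplings neglected, the one-loop correction to
$C_{HD}$ is $-9.5\%$ and the two-loop correction is $+1.7\%$. Every term of
(\ref{eq:Delta2}) except $\ell^2$ involves a light field in a loop, so the mixed
diagrams are indispensable.

Two ingredients of a full two-loop prediction for $\rho_{\rm low}$ have not been
computed here. One is the dependence of $\Delta_2$ on the electroweak gauge couplings.
The other is the set of two-loop SMEFT matrix elements in (\ref{eq:rho}), which are the
same for every heavy extension of the SM.

\appendix
\renewcommand{\thesection}{Appendix~\Alph{section}}
\renewcommand{\theequation}{\Alph{section}.\arabic{equation}}

\section{Useful formulae}
\setcounter{equation}{0}

\noindent{\it Vacuum integrals.}
With $(z)_n=\Gamma(z+n)/\Gamma(z)$,
\begin{equation}
A=-\frac1{\e(1-\e)},\qquad \int G^nD^m=(-1)^n\frac{(n-1+\e)_{m-1}}{(m-1)!}\,A .
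\end{equation}
The two-loop integrals are standard \cite{DT}. With $U=1/[\e^2(1-\e)(1-2\e)]$, and up
to terms of order $\e$,
\begin{gather}
I_1=[G,G,D]=-(\tfrac12+\zeta\e^2)U,\qquad I_2=[G,D,D]=-U,\nonumber\\
I_3=[D,D,D]=-(\tfrac32-\chi\e^2)U .
\end{gather}
For any $d$,
\begin{align}
[G^a,G^b,D^m]&=\frac{(-1)^{a+b}(\e)_{a+b-2}(\sigma)_{a+b+m-3}}
{(\e)_{a-1}(\e)_{b-1}(a-1)!(b-1)!(m-1)!}\,I_1,\nonumber\\
[G^a,D^m,D^n]&=\frac{(-1)^{a-1}(\e)_{a+m-2}(\e)_{a+n-2}(\sigma)_{a+m+n-3}}
{(\e)_{a-1}(2\e)_{2a+m+n-4}(m-1)!(n-1)!}\,I_2,\\
[D^2,D,D]&=\tfrac13\sigma I_3,\qquad [D^3,D,D]=\tfrac13\e\sigma I_3-L,\nonumber\\
L\equiv[D^2,D^2,D]&=\tfrac19(1-\e)\sigma(3I_2-2I_3)=\tfrac29\chi+{\cal O}(\e).\nonumber
\end{align}

\noindent{\it Integrals with numerators.}
All integrals of Sections 4 and 5 reduce to the above by means of $GD=G-D$,
$2k_1\cdot k_2=k_3^2-k_1^2-k_2^2$ and (\ref{eq:rules}). With $\omega=\sigma/(1+2\e)$,
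\begin{align}
\textstyle\int G^2v_G&=-\tfrac12\sigma(1+\e)(1+2\e)I_1,\nonumber\\
\textstyle\int GDv_G&=\e\,[(1+2\e)I_1-I_2-\tfrac12A^2],\nonumber\\
\textstyle\int D^2v_G&=-\sigma I_1+(\tfrac12\sigma+\e^2\omega)I_2+\tfrac12\e^2A^2,\nonumber\\
\textstyle2\int GDv_D&=\sigma I_1+\e\omega I_2-\tfrac13\sigma I_3-\e A^2,\nonumber\\
\textstyle2\int GD^2v_D&=2\e I_1-(2-\e\omega)I_2+(1-\tfrac13\sigma)I_3-L-\e(1+\e)A^2,\nonumber\\
\textstyle\int GDw&=(\tfrac12-\sigma)I_1-(1-\tfrac12\sigma-\e^2\omega)I_2+\tfrac12(I_3-L),\nonumber\\
\textstyle\int Dw&=I_2+\tfrac12(\e^2A^2-I_1-I_3+L),\nonumber\\
\textstyle\int\cB[e_1]&=\delta\,[(1+2\e)I_1-(1+\e)(I_2+\tfrac12A^2)],\\
\textstyle\int x\cB[e_1]&=\e\delta\,(I_2-I_1+\tfrac12A^2),\nonumber\\
\Omega_0&=-(2+\e)\sigma I_1-\e\omega I_2+\tfrac13\sigma I_3+\tfrac12L+\tfrac12(1+\e)^2A^2,\nonumber\\
\Omega_1&=\tfrac12(3\e-1)I_1-\tfrac14[2+\sigma(1-\e+3\e^2-2\e^2\omega)]I_2\nonumber\\
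&\quad+\tfrac1{12}(3-\sigma)I_3-\tfrac14L-\tfrac14\e(1+\e+\e^2)A^2,\nonumber\\
\Omega_2&=\delta\,[(\e^2+\tfrac12\e-\tfrac54)I_1+(\tfrac52-2\e)I_2
-(\tfrac{13}{12}-\e+\tfrac23\e^2)I_3+2L+\tfrac14A^2],\nonumber\\
\Omega_z&=\delta\,\{2(1-\e)I_1-[1+\tfrac12\e-\e^2+\e(1+\e)\omega]I_2+\e A^2\}.\nonumber
\end{align}
We have checked these reductions by direct integration in position space at $d=1$.
There $G=-|r|/2$ and $D=e^{-|r|}/2$, so that $A=I_1=\frac12$, $I_2=-\frac1{16}$,
$I_3=\frac1{12}$ and $L=\frac{17}{432}$.

\medskip\noindent{\it Sums of the diagrams.}
The terms containing $\ell$ can be read directly from Section 5. The coefficients of
the other monomials in $2R_2/\delta$ are, for any $d$,
\begin{align}
\lambda^2:\quad&(20+34\e+74\e^2+8\e^3-8\e^4)I_1,\nonumber\\
\lambda\xi:\quad&(16-432\e+40\e^2+80\e^3)I_1+(148+24\e)I_2+(76+12\e-24\e\delta)A^2,\nonumber\\
\xi^2:\quad&(104+16\e+80\e^2)I_1-[147+54\e-24\e^2+(47+4\e^2)\omega]I_2\nonumber\\
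&+\tfrac13(129-43\e+2\e^2)I_3-\tfrac{23}2L-[\tfrac{47}2+153\e-(\tfrac12+54\delta)\e^2]A^2,\nonumber\\
\lambda\kappa:\quad&-(56+32\e+32\e^2)I_1+(12+8\e)I_2-(8-4\e)A^2,\nonumber\\
\xi\kappa:\quad&(-60+552\e-256\e^2)I_1-[204+16\e-12\e^2-8\e^3+(36-12\e+24\e^2)\omega]I_2\nonumber\\
&+\tfrac13(188-40\e)I_3-20L-(72-92\e+28\e^2-4\e^3)A^2,\\
\kappa^2:\quad&(50-32\e+16\e^2)I_1-[66-32\e+(9-6\e)\omega]I_2\nonumber\\
&+\tfrac13(80-24\e+16\e^2)I_3-22L+(36-16\e-6\e^2)A^2,\nonumber\\
\lambda Y:\quad&8(1+\e)I_1,\qquad \xi Y:\quad(16-32\e-24\e^2)I_1,\qquad
\kappa Y:\quad-8(2-\e)I_1,\nonumber\\
Yy^2:\quad&(-17-14\e+25\e^2-2\e^3)I_1.\nonumber
\end{align}

\noindent{\it Renormalization group equations.}
These follow from the general two-loop formulae of \cite{RGE}. We omit the QCD terms,
which are the same in both theories and cancel in the matching. At one loop, with
$\beta_c=dc/d\ln Q^2$,
\begin{align}
\beta_\lambda&=6\lambda^2+10\lambda\xi+6\xi^2+\tfrac32\kappa^2-4\kappa\xi
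+\tfrac52\ell\xi+2Y(\lambda-y^2),\nonumber\\
\beta_\xi&=\xi(2\lambda+4\kappa-\tfrac52\ell+2Y),\qquad
\beta_\kappa=\kappa(3\lambda+3\xi+2\kappa+\tfrac52\ell+Y),\nonumber\\
\beta_\ell&=\tfrac{11}2\ell^2+2\kappa^2,\qquad \beta_Y=Y(Y+\tfrac32y^2),\\
\gamma_\phi&=\frac{d\ln m_\phi^2}{d\ln Q^2}=2\xi+\tfrac52\ell,\qquad
\gamma_1=\frac{d\ln(\mu^2/m_\phi^4)}{d\ln Q^2}=2\lambda-2\xi+4\kappa-5\ell+2Y,\nonumber
\end{align}
and ${\cal D}=\gamma_1+\sum_c\beta_c\,\partial/\partial c$. The term $2\kappa m_H^2$ in
$dm_\phi^2/d\ln Q^2$ is of two-loop order in our scheme and is displayed separately in
$R_{\rm UV}$. The two-loop part of $d\ln(\mu^2/m_\phi^4)/d\ln Q$ is
\begin{align}
\gamma_2={}&-14(\lambda+\xi)^2-40\kappa\lambda+16\kappa\xi-13\kappa^2-20\kappa\ell
+20\ell\xi+\tfrac{55}2\ell^2\nonumber\\
&-Y(8\lambda-8\xi+8\kappa+9y^2).
\end{align}

\section{Origin of the apparent nondecoupling}
\setcounter{equation}{0}

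The scheme of \cite{CPW} expands around the minimum of the tree level potential. For
large $m_\phi$ this lies at $\hat v_H^2=-2m_H^2/\lambda$ and
$\hat v_\phi=\mu\hat v_H^2/4m_\phi^2$. The tree level term and the nondecoupling term
found there are
\begin{equation}
\rho_{\rm low}-1\supset4\sqrt2G_F\hat v_\phi^2-\frac{8\sqrt2G_F}{16\pi^2}\,
\frac{3\mu\hat v_\phi(\frac12\kappa\hat v_H^2+\mu\hat v_\phi)}{2\hat M_{H^0}^2}
\Big(\ln\frac{m_\phi^2}{Q^2}-1\Big).
\label{eq:cpw}
\end{equation}
On the other hand, triplet loops shift the doublet mass parameter, and with it the
doublet vacuum expectation value, by
\begin{equation}
\delta m_H^2=\frac{3m_\phi^2}{16\pi^2}\Big(\xi+\frac\kappa2\Big)
\Big(\ln\frac{m_\phi^2}{Q^2}-1\Big),\qquad
\delta v^2=-\frac{2\,\delta m_H^2}{\lambda}.
\end{equation}
Using $\mu\hat v_\phi=\xi\hat v_H^2$ and $\hat M_{H^0}^2=\lambda\hat v_H^2$, the
right-hand side of (\ref{eq:cpw}) becomes
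\begin{equation}
\frac{\sqrt2G_F\,\xi}{m_\phi^2}\big(\hat v_H^4+2\hat v_H^2\,\delta v^2\big).
\end{equation}
These are the first two terms of
$\sqrt2G_F\xi(\hat v_H^2+\delta v^2)^2/m_\phi^2$. To this accuracy the combination
fixed by $G_F$ is $\hat v_H^2+\delta v^2=v^2$, so the expression equals
$\xi v^2/m_\phi^2$, the tree level term of (\ref{eq:rho}).

The term of order $m_\phi^0$ thus results from expanding in $\delta v^2/\hat v_H^2$,
which grows as $m_\phi^2$. It was observed in \cite{CCS} that the tuning needed to remove
this term is of the same size as that of the gauge hierarchy. The identity above shows
that the two are one and the same condition. In our calculation it is imposed by
subtracting the doublet self energy at zero momentum.

\end{document}
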